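\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assu}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\HH{\mathcal H}
\newcommand\DD{\mathcal D}
\newcommand\BB{\mathbb B}
\newcommand\mE{\mathscr E}
\newcommand\tr{\operatorname{tr}}
\allowdisplaybreaks

\title{\bf Sharp conditions for stability and invariant measures of stochastic beam equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the extensible beam equation driven by a compensated Poisson random measure. We find optimal hypotheses for the nonexplosion and stability theorems of Brze\'zniak and Zhu, and we answer their question on invariant measures. On a bounded domain, with damping $\beta u_t$ and noise of subcritical growth, an invariant measure exists if the squared Lipschitz constant of the noise in the energy norm is at most $\beta$. For every larger constant there is a bounded noise coefficient for which none exists. Without a compactness assumption, no positive Lipschitz constant is small enough.
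\end{abstract}

\section{Introduction and Motivation}

The transverse motion of a beam whose ends are held a fixed distance apart is modelled, following Woinowsky-Krieger \cite{WK}, by
\[
u_{tt}+u_{xxxx}-\Big(a+b\int_0^l u_x^2\,dx\Big)u_{xx}=0 .
\]
Chow and Menaldi \cite{CM} added a white noise force to this model. Brze\'zniak, Maslowski and Seidler \cite{BMS} proved nonexplosion and stability for an abstract version with Wiener noise. Brze\'zniak and Zhu \cite{BZ} then treated the equation with jumps,
\begin{equation}\label{intro}
u_{tt}+A^2u+m(\|B^{1/2}u\|^2)Bu+f(u,u_t)=\int_Z g(u,u_t,z)\,\tilde N(t,dz).
\end{equation}
They showed that solutions are global when $f$ and $g$ grow linearly \cite[Theorem 2.8]{BZ}. For $f=\beta u_t$ and small noise, they showed that the second moment decays exponentially or stays bounded, provided $rm(r)\ge\alpha\int_0^r m$ \cite[Theorem 2.10]{BZ}. See \cite{Chen,ZB} for further results of this type. The existence of an invariant measure was left open in \cite{BZ}.

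For Wiener noise, Brze\'zniak, Ondrej\'at and Seidler \cite{BOS} constructed an invariant measure by the method of \cite{MS}, which requires the transition semigroup to be sequentially weakly Feller. That method does not cover the coefficients allowed in \cite{BZ}, which need not be weakly continuous. Nonlinear functions of the velocity are the basic example. Invariant measures for other damped equations with jumps are obtained in \cite{BSW,TTY,ZH}.

Our principal result determines which Lipschitz constants guarantee an invariant measure for \eqref{intro}. Let $f=\beta u_t$, let $g$ have subcritical growth, and let $L_1,L_2$ be the squared Lipschitz constants of $g$ with respect to $Au$ and $u_t$. If $B^{1/2}A^{-1}$ is compact, as on a bounded domain, an invariant measure exists for every $m\ge0$ as soon as
\[
L_1+L_2\le 2\beta .
\]
For every other pair $(L_1,L_2)$ we give a counterexample, even for the linear hinged beam. A second counterexample shows that the compactness assumption cannot be removed. We also give optimal forms of the two theorems of \cite{BZ} quoted above. In particular, we find the exact condition on $m$ for exponential mean-square stability.

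The Lyapunov functions we use are variants of those in \cite{BMS,BZ}, and the sufficiency parts of Theorems \ref{T1} and \ref{T2} follow their method. The invariant measure needs a different argument. In the long run, the high modes must receive from the noise as much energy as they dissipate. This uses up the whole Lipschitz bound, so they have asymptotically no influence on the noise that drives the low modes. The reasoning is a stochastic analogue of the Hilbert space arguments for nonexpansive maps \cite{Browder}. It is known that in infinite dimensions bounded solutions need not yield an invariant measure; see Vrko\v{c} \cite{Vrkoc}. Our examples produce this effect for \eqref{intro}, and the second one relies on a theorem of Kotani \cite{Kotani}.

\section{Main results}

Let $H\neq\{0\}$ be a real separable Hilbert space. Let $A\ge\alpha_0I$, $\alpha_0>0$, and $B\ge0$ be self-adjoint operators with $\DD(A)\subset\DD(B)$. Let $m\in C^1([0,\infty))$ be nonnegative and put $M(r)=\int_0^rm(s)\,ds$. For $x=(u,v)\in\HH:=\DD(A)\times H$ we write
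\[
\|x\|^2=\|Au\|^2+\|v\|^2,\qquad y(u)=\|B^{1/2}u\|^2,\qquad \mE(x)=\|x\|^2+M(y(u)).
\]
The closed ball of radius $R$ in $\HH$ is $\BB_R$. Let $\tilde N$ be a compensated Poisson random measure with $\sigma$-finite intensity $\nu$ on $Z$, on a filtered probability space satisfying the usual conditions. The norm of $L^2(Z,\nu;H)$ is $|\cdot|_\nu$. We consider c\`adl\`ag mild solutions $X=(u,v)$, as defined in \cite{BZ}, of
\begin{equation}\label{eq}
du=v\,dt,\quad dv=-\big[A^2u+m(y(u))Bu+f(X)\big]dt+\int_Zg(X(t-),z)\,\tilde N(dt,dz).
\end{equation}
Throughout, $g$ is jointly measurable, and $f:\HH\to H$ and $g:\HH\to L^2(Z,\nu;H)$ are Lipschitz on balls. We put $\tau_R=\inf\{t\ge0:\|X(t)\|>R\}$.

\begin{theorem}\label{T1}
Let $\psi\in C^1([0,\infty))$ be positive and nondecreasing, and suppose that
\begin{equation}\label{osgood}
|g(x)|_\nu^2-2\langle f(x),v\rangle\le\psi(\mE(x)),\qquad x\in\HH .
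\end{equation}
If $\int_0^\infty dr/\psi(r)=\infty$, then \eqref{eq} has a unique global mild solution for every $\mathcal F_0$-measurable initial value. The solutions define a Feller semigroup $(P_t)$ on $\HH$, and
\begin{equation}\label{exit}
\lim_{R\to\infty}\sup_{x\in\BB_r}\PP_x(\tau_R\le T)=0,\qquad r,T>0 .
\end{equation}
If the integral is finite, some equation satisfying \eqref{osgood} has an exploding solution.
\end{theorem}

For stability we use the growth condition
\begin{equation}\label{growth}
|g(x)|_\nu^2\le R_1\|Au\|^2+R_2\|v\|^2+K,\qquad R_1,R_2,K\ge0,
\end{equation}
and the condition
\begin{equation}\label{condM}
\sup_{r>0}\frac{M(r)}{r(1+m(r))}<\infty .
\end{equation}

\begin{theorem}\label{T2}
Let $f(x)=\beta v$ with $\beta>0$.
\begin{enumerate}
\item[(1)] If \eqref{growth} holds with $R_1+R_2<2\beta$ and \eqref{condM} holds, then there are $C,\lambda>0$ such that
\[
\E_x\mE(X(t))\le C\big(e^{-\lambda t}\mE(x)+K\big),\qquad x\in\HH,\ t\ge0 .
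\]
\item[(2)] If \eqref{growth} holds with $R_1+R_2<2\beta$ and $K=0$, then for arbitrary $m$ there is $\lambda>0$ such that $\sup_te^{\lambda t}\mE(X(t))<\infty$, $\PP_x$-a.s., for every $x$.
\item[(3)] If $R_1+R_2\ge2\beta$ and $m=0$, there is a Lipschitz $g$ satisfying \eqref{growth} with $K=0$ for which $\inf_t\E_x\|X(t)\|^2>0$ for all $x\ne0$.
\item[(4)] Let $g=0$, and let $A$ and $B$ be positive multiples of the identity on a common two-dimensional subspace. If \eqref{condM} fails, there are no $C,\lambda>0$ such that $\|X(t)\|^2\le Ce^{-\lambda t}\mE(X(0))$ for all solutions and all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BZ} one has $R_1=R_2=R_g^2$. The proof of Theorem 2.10 there requires $R_g^2<\beta-\beta^2\max(1,\alpha_0^{-2})$, although the statement omits this. Our condition becomes $R_g^2<\beta$, the condition used for Wiener noise in \cite{BMS}. The hypothesis $rm(r)\ge\alpha M(r)$ of those papers implies \eqref{condM}. So does boundedness of $m$. The function $m(r)=r\sin^2r$ violates \eqref{condM}.
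\end{remark}

We turn to invariant measures, which are always Borel probability measures on $\HH$. Consider the Lipschitz condition
\begin{equation}\label{lip}
|g(x)-g(x')|_\nu^2\le L_1\|A(u-u')\|^2+L_2\|v-v'\|^2,\qquad L_1,L_2\ge0 .
\end{equation}

\begin{theorem}\label{T3}
Let $f(x)=\beta v$ with $\beta>0$, and let $B^{1/2}:\DD(A)\to H$ be compact. Assume \eqref{growth} with $R_1+R_2<2\beta$ and \eqref{lip} with $L_1+L_2\le2\beta$. Then, for arbitrary $m$, equation \eqref{eq} has an invariant measure with finite second moment.
\end{theorem}

When $L_1+L_2<2\beta$, the growth hypothesis follows from \eqref{lip}. The next theorem shows that the constant $2\beta$ is optimal and that compactness is needed.

\begin{theorem}\label{T4}
Let $f(x)=\beta v$ with $\beta>0$.
\begin{enumerate}
\item[(1)] Let $\dim H=\infty$, let $A^{-1}$ be compact, and let $m=0$. Whenever $L_1+L_2>2\beta$, there are $(Z,\nu)$ and $g$ satisfying \eqref{lip}, with $\sup_x|g(x)|_\nu$ as small as we please, such that \eqref{eq} has no invariant measure.
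\item[(2)] For every $L>0$ there are $H$, $A$, a bounded $B$, a compactly supported $m$, $(Z,\nu)$, and a bounded $g$ satisfying \eqref{lip} with $L_1=L_2=L$, such that \eqref{eq} has no invariant measure.
\end{enumerate}
\end{theorem}

In both examples $\sup_t\E_x\|X(t)\|^2<\infty$ for all $x$, by Theorem \ref{T2}(1). In the first, $m$ and $g$ satisfy all the hypotheses of \cite{BZ}, with $R_g=0$.

Theorem \ref{T3} is a special case of a criterion that allows nonlinear damping and restricts the coefficients only along weakly null sequences. Fix $\beta>0$ and write $f(x)=\beta v+f_0(x)$. For $\gamma\in\R$, $\varphi\in H$ and $h\in L^2(Z,\nu;H)$, put
\begin{align*}
D_\gamma(x)&=\gamma\|Au\|^2+(2\beta-\gamma)\|v\|^2,\\
\Lambda_\gamma(x,\varphi,h)&=|h|_\nu^2-\langle\varphi,2v+\gamma u\rangle-D_\gamma(x).
\end{align*}

\begin{assu}\label{W}
There are $\gamma\in[0,2\beta]$, $\delta>0$ and $\delta'\ge0$ with the following property. If $x\in\HH$ and $\xi_i\rightharpoonup0$ in $\HH$, and if $\varphi_i=f_0(x+\xi_i)-f_0(x)$ and $h_i=g(x+\xi_i)-g(x)$, then
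\[
\limsup_{i\to\infty}\big[\Lambda_\gamma(\xi_i,\varphi_i,h_i)+\delta\|\varphi_i\|^2+\delta'\|\xi_i\|^2\big]\le0 .
\]
\end{assu}

\begin{theorem}\label{T5}
Suppose that the nonexplosion hypothesis of Theorem \ref{T1} and Assumption \ref{W} hold, and that $B^{1/2}:\DD(A)\to H$ is compact. Let $x_0\in\HH$, $T_n\to\infty$ and $\mu_n=T_n^{-1}\int_0^{T_n}P_t(x_0,\cdot)\,dt$, and assume that
\begin{equation}\label{bdd}
\lim_{r\to\infty}\sup_n\mu_n(\HH\setminus\BB_r)=0 .
\end{equation}
Then there is an invariant measure $\mu$ such that, along a subsequence, $\int\phi\,d\mu_n\to\int\phi\,d\mu$ for every bounded sequentially weakly continuous $\phi$. If $\delta'>0$, this holds for every bounded norm-continuous $\phi$.

Condition \eqref{bdd} holds, and $\mu$ has finite second moment, if for some $\gamma'\in[0,2\beta]$ and $c,K>0$,
\begin{equation}\label{diss}
\Lambda_{\gamma'}(x,f_0(x),g(x))\le K-c\|x\|^2,\qquad x\in\HH .
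\end{equation}
\end{theorem}

\begin{remark}
(1) The nonexplosion statement and Theorem \ref{T2}(1),(2) hold, with the same proofs, for time-dependent coefficients whose bounds are uniform in time.

(2) A Wiener term $\sigma(X)\,dW$ may be added in all the positive results. One replaces $g$ by the pair $(\sigma,g)$, with squared norm $\|\sigma\|_{HS}^2+|g|_\nu^2$, in the hypotheses and in the proofs.

(3) We do not address uniqueness of the invariant measure. We also leave open whether compactness can be dropped for purely additive noise, that is, when $L_1=L_2=0$.
\end{remark}

\section{Stochastic nonlinear beam equations}

Let $\mathcal O\subset\R^n$ be a bounded smooth domain. We apply the results to
\begin{equation}\label{beam}
u_{tt}+\Delta^2u-m\Big(\int_{\mathcal O}|\nabla u|^2\Big)\Delta u+\Upsilon(\cdot,u,\nabla u,u_t)=\int_Z\Pi(\cdot,u,\nabla u,u_t)(z)\,\tilde N(t,dz).
\end{equation}
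Take $H=L^2(\mathcal O)$ and let $B$ be $-\Delta$ with Dirichlet conditions. For the hinged conditions $u=\Delta u=0$, take $A=B$. For the clamped conditions $u=\partial u/\partial n=0$, let $A$ be the square root of the clamped bi-Laplacian, so that $\DD(A)=H_0^2(\mathcal O)$. In both cases $A^{-1}$ and $B^{1/2}A^{-1}$ are compact, by Rellich's theorem.

Suppose that $\Upsilon(\zeta,r,p,s)\in\R$ and $\Pi(\zeta,r,p,s)\in L^2(Z,\nu)$ are measurable, Lipschitz in $(r,p,s)$ uniformly in $\zeta\in\mathcal O$, and bounded on $\{s=0\}$. Suppose also that, with the other variables fixed,
\[
(\Upsilon(s)-\Upsilon(s'))(s-s')\ge\beta|s-s'|^2,\qquad \|\Pi(s)-\Pi(s')\|^2_{L^2(\nu)}\le L|s-s'|^2 .
\]
No smallness is required of the dependence on $u$ and $\nabla u$.

\begin{cor}
If $L<2\beta$, then \eqref{beam} has an invariant measure, for either boundary condition and every nonnegative $m\in C^1$. The same holds for $L=2\beta$ if $\Pi$ is bounded and $\Upsilon-\beta s$ does not depend on $s$.
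\end{cor}

\begin{proof}
The coefficients $f$ and $g$ are globally Lipschitz, so Theorem \ref{T1} applies. Let $L<2\beta$. We have
\[
\langle f_0(x),v\rangle\ge-C\|v\|,\qquad\|f_0(x)\|\le C(1+\|v\|),\qquad|g(x)|_\nu\le C+\sqrt L\|v\| .
\]
By Young's inequality, for $0<\gamma\le1$,
\[
\Lambda_\gamma(x,f_0(x),g(x))\le-\tfrac\gamma2\|Au\|^2-(2\beta-L-C\gamma)\|v\|^2+C(1+\|v\|).
\]
This gives \eqref{diss} for small $\gamma$. If $\xi_i=(u_i,v_i)\rightharpoonup0$, then $u_i\to0$ in $H^1$. Hence $|h_i|_\nu\le\sqrt L\|v_i\|+o(1)$, $\|\varphi_i\|\le C\|v_i\|+o(1)$ and $\langle\varphi_i,2v_i+\gamma u_i\rangle\ge-o(1)$. Assumption \ref{W} follows for small $\gamma=\delta=\delta'>0$.

In the second case $f_0$ and $g$ are bounded, which gives \eqref{diss} with $\gamma'=\beta$. Moreover $\varphi_i\to0$, which gives Assumption \ref{W} with $\gamma=\delta'=0$. In both cases Theorem \ref{T5} applies.
\end{proof}

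Theorem \ref{T4}(1) applies to both boundary conditions, with a nonlocal coefficient $g$. Theorem \ref{T2}(4) applies to the hinged conditions on a disc, where the Dirichlet Laplacian has double eigenvalues.

\section{Proofs}

We use the functions
\[
V_\gamma(x)=\|x\|^2+\gamma\langle u,v\rangle+\tfrac{\beta\gamma}2\|u\|^2,\qquad \Phi_\gamma(x)=V_\gamma(x)+M(y(u)).
\]
The case $\gamma=\beta$ is the Lyapunov function of \cite{BMS,BZ}. Since
\[
V_\gamma(x)=\|Au\|^2+\|v+\tfrac\gamma2u\|^2+\tfrac14\gamma(2\beta-\gamma)\|u\|^2,
\]
the form $V_\gamma$ is equivalent to $\|\cdot\|^2$ for all $\gamma$ in an open interval containing $[0,2\beta]$. By Lemma \ref{ito} of the Appendix, a local solution of \eqref{eq} satisfies
\begin{equation}\label{energy}
d\Phi_\gamma(X)=\big[\Lambda_\gamma(X,f_0(X),g(X))-\gamma\,y(u)m(y(u))\big]dt+d\mathcal M,
\end{equation}
where $\mathcal M$ is a local martingale.

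\begin{proof}[Proof of Theorem \ref{T1}]
By localising on $\mathcal F_0$ we may assume that $X(0)$ is bounded. Compose the nonlinear coefficients with the radial retraction onto $\BB_R$. The resulting globally Lipschitz equation has a unique solution \cite[Theorem 2.5]{BZ}, which is Markov and Feller \cite[Chapter 9]{PZ}. These solutions agree up to the times $\tau_R$ and define the maximal local solution.

Let $\Psi(r)=\int_0^rds/\psi(s)$. By \eqref{energy} with $\gamma=0$, the drift of $\mE(X)$ is the left side of \eqref{osgood}. Since $\Psi$ is concave, the jump correction in It\^o's formula for $\Psi(\mE(X))$ is nonpositive. Therefore
\[
\Psi(R^2)\,\PP(\tau_R\le T)\le\E\Psi\big(\mE(X(T\wedge\tau_R))\big)\le\E\Psi\big(\mE(X(0))\big)+T .
\]
This proves nonexplosion and \eqref{exit}. By \eqref{exit}, the Markov and Feller properties pass to the limit $R\to\infty$.

For the converse, take $H=\R$, $A=1$, $m=0$, $g=0$ and $f=-\psi(\mE)v/(2+2\mE)$. Then $\mE'=\psi(\mE)v^2/(1+\mE)\ge0$. If $u(0)=0$ and $\mE(0)\ge1$, then $u(t)^2\le t^2\mE(t)$, so $\mE'\ge\frac38\psi(\mE)$ for $t\le\frac12$. Thus the solution explodes if $\int_{\mE(0)}^\infty dr/\psi(r)<\frac3{16}$.
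\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Choose $\gamma\in(R_1,2\beta-R_2)$. The drift in \eqref{energy} is at most $K-c\|X\|^2-\gamma ym(y)$. By \eqref{condM} and the bound $y(u)\le C\|x\|^2$, this is at most $K-\lambda\Phi_\gamma(X)$ for some $\lambda>0$. Localisation and Fatou's lemma give $\E_x\Phi_\gamma(X(t))\le e^{-\lambda t}\Phi_\gamma(x)+K/\lambda$. Finally, $\Phi_\gamma$ is comparable with $\mE$.

(2) With the same $\gamma$, the process $\Phi_\gamma(X)$ is a nonnegative supermartingale, and $\E_x\int_0^\infty\|X\|^2dt<\infty$. Hence $\Phi_\gamma(X(t))$ converges a.s., and its limit is $0$. On $\BB_1$ we have $\Phi_\gamma\le C\|\cdot\|^2$. So for some $\lambda>0$,
\[
\exp\Big(\lambda\int_0^t1_{\BB_1}(X(s))\,ds\Big)\Phi_\gamma(X(t))
\]
is a nonnegative supermartingale, and hence is a.s.\ bounded. Since $X$ eventually stays in $\BB_1$, the claim follows.

(3) Let $\gamma=\min(R_1,2\beta)$, let $Z$ be one point of mass $1$, and let $g(x)=D_\gamma(x)^{1/2}e$ with $\|e\|=1$. This $g$ is Lipschitz and satisfies \eqref{growth}. The drift in \eqref{energy} vanishes and $\E_x\sup_{s\le t}\|X(s)\|^2<\infty$. Therefore $\E_xV_\gamma(X(t))=V_\gamma(x)$.

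(4) Let $A=\alpha I$ and $B=bI$ on the given plane, and consider solutions with values in it. Put $W(r)=\alpha^2r/b+M(r)$, $y=y(u)$ and $J=u_1v_2-u_2v_1$. Then
\[
\mE=\|v\|^2+W(y),\qquad\mE'=-2\beta\|v\|^2,\qquad J'=-\beta J,\qquad bJ^2\le y\|v\|^2 .
\]
In particular, the solutions exist for all $t\in\R$. Fix $r>0$ and set $S=\mE-W(r)-bJ^2/r$. Then $S\ge0$ whenever $y=r$, and
\begin{equation}\label{trap}
(e^{2\beta t}S)'=2\beta e^{2\beta t}\big(W(y)-W(r)\big).
\end{equation}
At time $0$ take $v\perp u$, $\|v\|^2=2rW'(r)$ and $y=r'\in(r,2r)$. For $r'$ close to $r$,
\[
S(0)=W(r')-W(r)-2(r'-r)W'(r)<0 .
\]
If there were a last time $t<0$ with $y(t)=r$, then \eqref{trap} would give $S(0)\ge0$. Hence $y>r$ on $(-\infty,0]$, and by \eqref{trap} also $S<0$ there. For $T>0$ this yields
\[
\mE(X(-T))\le W(r)+4rW'(r)e^{2\beta T},\qquad\mE(X(0))\ge W(r).
\]
Since \eqref{condM} fails, $\inf_rrW'(r)/W(r)=0$. So for every $T$ some nonzero solution keeps at least half of its energy during a time $T$. On the other hand, the estimate in (4) would imply
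\[
\mE(X(T))=2\beta\int_T^\infty\|v\|^2dt\le C'e^{-\lambda T}\mE(X(0))
\]
for all solutions. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
\textbf{\textit{Step 1: Preliminaries.}}
By the Weyl--von Neumann theorem \cite[Theorem X.2.1]{Kato}, there is a compact self-adjoint $S$ with $\|S\|\le\alpha_0^2/2$ such that $A^2-S$ has an orthonormal basis of eigenvectors. Replace $A$ by $(A^2-S)^{1/2}$ and $f_0(x)$ by $f_0(x)+Su$. The equation is unchanged, and the norm of $\HH$ is replaced by an equivalent one, so \eqref{exit} and \eqref{bdd} persist. Assumption \ref{W} persists because $S$ is compact. We may therefore assume that $A$ has an orthonormal eigenbasis.

Let $\pi_k$ be the projection onto the first $k$ eigenvectors, acting componentwise on $\HH$, and let $\pi_k^\perp=I-\pi_k$. The norm $|x|_w=\sum_k2^{-k}\|\pi_kx\|$ has the same Borel sets as $\|\cdot\|$. On each $\BB_R$ it induces the weak topology, which is compact. By \eqref{bdd} and Prokhorov's theorem we may assume that $\mu_n$ converges weakly on $(\HH,|\cdot|_w)$ to a probability measure $\mu$. By \eqref{bdd}, the convergence extends to bounded sequentially weakly continuous test functions. We also have
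\begin{equation}\label{almost}
\Big|\int(P_t\phi-\phi)\,d\mu_n\Big|\le\frac{2t}{T_n}\sup|\phi|\qquad\text{for bounded Borel }\phi .
\end{equation}

Let $(\phi_k)$ be nonnegative Borel functions, uniformly bounded on each ball. Call the sequence \emph{negligible} if
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_{\BB_R}\phi_k\,d\mu_n=0\qquad\text{for every }R .
\]
Let $\phi_k^*$ be the weakly upper semicontinuous envelope of $\phi_k$ on $\BB_R$. The portmanteau theorem gives $\limsup_n\int_{\BB_R}\phi_k\,d\mu_n\le\int_{\BB_R}\phi_k^*\,d\mu$. So $(\phi_k)$ is negligible if $\phi_k^*\to0$ pointwise for every $R$.

\textbf{\textit{Step 2: Two negligible sequences.}}
Put $F(u)=m(y(u))Bu$ and
\begin{align*}
a_k(x)&=\|\pi_k^\perp B\pi_ku\|+\|\pi_kF(u)-F(\pi_ku)\|^2,\\
\Delta_k(x)&=|\pi_kg(x)-g(\pi_kx)|_\nu^2+\delta\|\pi_kf_0(x)-f_0(\pi_kx)\|^2+\delta'\|\pi_k^\perp x\|^2,\\
b_k(x)&=\big[\Delta_k(x)+\Lambda_\gamma\big(\pi_k^\perp x,f_0(x),\pi_k^\perp g(x)\big)\big]^+ .
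\end{align*}
By the compactness hypothesis, $y$ is weakly continuous on balls, and hence so is $a_k$. Also $a_k\to0$ pointwise. Thus $(a_k)$ is negligible.

Next let $x,x+\xi_i\in\BB_R$ with $\xi_i\rightharpoonup0$, and let $\varphi_i,h_i$ be as in Assumption \ref{W}. Put
\[
\epsilon_k(x)=\|\pi_k^\perp x\|+\|\pi_k^\perp f_0(x)\|+|\pi_k^\perp g(x)|_\nu .
\]
For fixed $k$ we have $\pi_k\xi_i\to0$ in norm. Up to errors bounded by $C_R\epsilon_k(x)+o(1)$ as $i\to\infty$, the two terms of $b_k(x+\xi_i)$ that contain $g$ add up to
\[
|\pi_kh_i|_\nu^2+|\pi_k^\perp h_i|_\nu^2=|h_i|_\nu^2 .
\]
With the same kind of error, $\pi_k^\perp(x+\xi_i)$ may be replaced by $\xi_i$, and the second term of $\Delta_k$ by $\delta\|\pi_k\varphi_i\|^2\le\delta\|\varphi_i\|^2$. The pairing of $f_0(x)$ with the components of $\xi_i$ tends to $0$. Hence
\[
b_k(x+\xi_i)\le\big[\Lambda_\gamma(\xi_i,\varphi_i,h_i)+\delta\|\varphi_i\|^2+\delta'\|\xi_i\|^2\big]^++C_R\epsilon_k(x)+o(1).
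\]
Assumption \ref{W} gives $b_k^*(x)\le C_R\epsilon_k(x)\to0$. Thus $(b_k)$ is negligible.

\textbf{\textit{Step 3: The sequence $(\Delta_k)$ is negligible.}}
Let $X$ start at $x\in\BB_r$, and let $R\ge r$ and $T>0$. The process $\pi_k^\perp X$ solves the linear equation of Lemma \ref{ito} with $\varphi=\pi_k^\perp(F(u)+f_0(X))$ and $h=\pi_k^\perp g(X)$. Put $y=y(u)$ and $y_k=y(\pi_k^\perp u)$. Before time $\tau_R$,
\[
\langle F(u),\pi_k^\perp(2v+\gamma u)\rangle\ge m(y)(y_k'+\gamma y_k)-C_Ra_k(X).
\]
On $[0,\tau_R]$ we have $0\le y_k\le\kappa_kR^2$, where $\kappa_k=\|B^{1/2}A^{-1}\pi_k^\perp\|^2\to0$ by compactness. Also $|y'|\le C_R$ there. Integration by parts gives
\[
\Big|\int_0^{T\wedge\tau_R}m(y)y_k'\,dt\Big|\le C_{R,T}\kappa_k .
\]
Now apply Lemma \ref{ito}, and use $V_\gamma\ge0$ and the definition of $b_k$. We obtain
\[
\E_x\int_0^{T\wedge\tau_R}\Delta_k(X)\,dt\le C_0r^2+C_{R,T}\kappa_k+C_R\int_0^TP_t\big[1_{\BB_R}(a_k+b_k)\big](x)\,dt,
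\]
where $C_0$ does not depend on $r,R,T,k$. Divide by $T$ and integrate with respect to $\mu_n$. By \eqref{almost} and Step 2,
\[
\limsup_k\limsup_n\int(\Delta_k\wedge1)\,d\mu_n\le\sup_n\mu_n(\HH\setminus\BB_r)+\sup_{x\in\BB_r}\PP_x(\tau_R\le T)+\frac{C_0r^2}T .
\]
Let $R\to\infty$, then $T\to\infty$, then $r\to\infty$. The right side tends to $0$. Since the $\Delta_k$ are uniformly bounded on balls, they are negligible.

\textbf{\textit{Step 4: Invariance.}}
Let $X$ and $Y$ start at $x\in\BB_r$ and $\pi_kx$, with the same noise. Let $\tau$ be the first time either leaves $\BB_R$. The process $w=\pi_kX-Y$ starts at $0$ and solves the equation of Lemma \ref{ito}. Before time $\tau$ its coefficients satisfy
\[
\|\varphi\|^2+|h|_\nu^2\le C_R\big(\|w\|^2+a_k(X)+\Delta_k(X)\big).
\]
The lemma with $\gamma=0$ and Gronwall's inequality give
\[
\E\|w(t\wedge\tau)\|^2\le C_{R,t}\int_0^tP_s\big[1_{\BB_R}(a_k+\Delta_k)\big](x)\,ds .
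\]
If $\phi$ is $1$-Lipschitz and $|\phi|\le1$, then
\[
\big|P_t(\phi\circ\pi_k)(x)-(P_t\phi)(\pi_kx)\big|\le4\sup_{x'\in\BB_r}\PP_{x'}(\tau_R\le t)+\big(\E\|w(t\wedge\tau)\|^2\big)^{1/2}.
\]
Integrate with respect to $\mu_n$, and let $n,k,R,r\to\infty$ in this order. The functions $\phi\circ\pi_k$ and $(P_t\phi)\circ\pi_k$ are $|\cdot|_w$-continuous, the latter by the Feller property. So \eqref{almost} and Steps 2 and 3 yield
\[
\lim_{k\to\infty}\int(\phi-P_t\phi)(\pi_kx)\,\mu(dx)=0 .
\]
By dominated convergence $\int\phi\,d\mu=\int P_t\phi\,d\mu$, so $\mu$ is invariant.

If $\delta'>0$, then $(\|\pi_k^\perp x\|^2)$ is negligible. Hence $\int\phi\,d\mu_n\to\int\phi\,d\mu$ for bounded Lipschitz $\phi$, and therefore for bounded norm-continuous $\phi$. Finally, for the original $A$ and $f_0$, \eqref{diss} and \eqref{energy} give $c\int\|x\|^2d\mu_n\le K+\Phi_{\gamma'}(x_0)/T_n$. This proves the last assertion.
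\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $f_0=0$, and \eqref{osgood} holds with an affine $\psi$. Assumption \ref{W} holds with $\gamma=L_1$ and $\delta'=0$. Condition \eqref{diss} holds with $\gamma'\in(R_1,2\beta-R_2)$. Apply Theorem \ref{T5}.
\end{proof}

Both counterexamples use a cutoff that has bounded range but leaves all sufficiently remote coordinates unchanged.

\begin{lem}\label{cut}
Let $\eta>0$ and $0<\theta<1$. There are $\eta_0>0$ and a $\theta^{-1/2}$-Lipschitz map $\Theta:\ell^2\to\ell^2$ such that $\|\Theta(\rho)\|\le\eta$ and $|\Theta_k(\rho)|\le|\rho_k|$, and such that $\Theta_k(\rho)=\rho_k$ whenever $r_k:=(\sum_{j\ge k}\rho_j^2)^{1/2}\le\eta_0$.
\end{lem}

\begin{proof}
Let $\eta_0=e^{-\kappa}\eta$. Put $c(r)=1$ for $r\le\eta_0$, $c(r)=\kappa^{-1}\log(\eta/r)$ on $[\eta_0,\eta]$, and $c(r)=0$ for $r\ge\eta$. Set $\Theta_k(\rho)=c(r_k)\rho_k$. Only the Lipschitz bound needs proof.

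The indices with $\eta_0<r_k<\eta$ are consecutive. For each of them except the last, use $\rho_k^2/r_k^2\le\log(r_k^2/r_{k+1}^2)$. For the last, use $\rho_k^2/r_k^2\le1$. This gives $\sum_k\rho_k^2c'(r_k)^2\le(2\kappa+1)/\kappa^2$. Each $r_k$ is $1$-Lipschitz. So on each finite-dimensional coordinate subspace the derivative of $\Theta$ has norm at most $1+\sqrt{2\kappa+1}/\kappa$ almost everywhere. The resulting Lipschitz bound extends to $\ell^2$ by Fatou's lemma. Take $\kappa$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We shall use the following fact, which is proved by truncation: an integrable difference of two real random variables with the same law has mean zero.

\textbf{\textit{Step 1: The noise.}}
Let $e_1,e_2,\dots$ be orthonormal eigenvectors of $A$, and let $0<\theta<1$. Given $n\in\N$, split $\N$ into consecutive blocks $I_k$ of length $n$. Let $x^k=(u^k,v^k)$ be the projection of $x$ onto the modes in $I_k$. Put
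\[
\rho_k(x)=\big[\theta(L_1\|Au^k\|^2+L_2\|v^k\|^2)\big]^{1/2},\qquad\varepsilon_k=2^{-k}/n,
\]
and take $\Theta$ from Lemma \ref{cut} with $\eta=1/n$. On $Z=\N$ with counting measure define
\[
g(x,j)=n^{-1/2}\sigma_k(x)e_j\quad(j\in I_k),\qquad\sigma_k(x)=\big[\Theta_k(\rho(x))^2+\varepsilon_k^2\big]^{1/2}.
\]
Then $g$ satisfies \eqref{lip}, and $|g|_\nu^2=\sum_k\sigma_k^2\le2/n^2$. Moreover,
\begin{equation}\label{remote}
\sigma_k^2\le\rho_k^2+\varepsilon_k^2,\quad\text{with equality on any given compact set for all large }k .
\end{equation}

In both examples $X^k$ will solve the equation of Lemma \ref{ito} with $\varphi=a(t)u^k$, where $0\le a\le\sup m$. Suppose that $X$ is a stationary solution. Fix $\gamma$ for which $V_\gamma$ is equivalent to $\|\cdot\|^2$. Put $U_k=V_\gamma(X^k)+\varepsilon_k^2$, and let $\ell_k$ be the drift of $U_k$. All constants below are independent of $k$ and $n$.

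We have $|\ell_k|+\sigma_k^2\le CU_k$. A jump with mark $j\in I_k$ changes $U_k$ by
\[
s_j=n^{-1/2}\sigma_k\langle2v+\gamma u,e_j\rangle+\sigma_k^2/n,
\]
and $\sum_{j\in I_k}s_j^2\le CU_k^2/n$. For large $n$ we therefore have $|s_j|\le U_k/2$, and It\^o's formula gives
\begin{equation}\label{log}
d\log U_k=\Big(\frac{\ell_k}{U_k}+O(1/n)\Big)dt+d\mathcal M_k,\qquad d\langle\mathcal M_k\rangle\le\frac Cn\,dt .
\end{equation}
So the increments of $\log U_k$ over a fixed time interval are bounded in $L^2$. By stationarity they have mean zero.

\textbf{\textit{Step 2: Proof of part (1).}}
Choose $\theta$ with $\theta(L_1+L_2)>2\beta$. The interval $(2\beta-\theta L_2,\theta L_1)$ is nonempty, and its closure meets $[0,2\beta]$. So we may take $\gamma$ in this interval. By \eqref{remote}, at each time and for all large $k$,
\[
\ell_k=(\theta L_1-\gamma)\|Au^k\|^2+(\theta L_2-2\beta+\gamma)\|v^k\|^2+\varepsilon_k^2\ge cU_k .
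\]
Take expectations in \eqref{log} over $[0,1]$ and let $k\to\infty$. Fatou's lemma gives $0\ge c-C/n$. For large $n$ this is false, so there is no invariant measure.

\textbf{\textit{Step 3: The equation for part (2).}}
The time change $u(t)\mapsto u(\kappa t)$ multiplies both $\beta$ and $L$ by $\kappa$. So it suffices to treat all $L>0$ for one value of $\beta$.

Let $\tilde N_0$ be a compensated Poisson process of rate $1$ on $\R$, and put
\[
\chi(t)=te^{-t},\qquad q^*(t)=\int_{-\infty}^t\chi(t-s)\,\tilde N_0(ds).
\]
This process is continuous, stationary and ergodic, and its remote past is trivial. Choose a compactly supported $m\ge0$ of class $C^1$ such that $a^*(t)=m(q^*(t)^2)$ is not a.s.\ constant.

Kotani's theorem \cite{Kotani} says the following. If a bounded stationary ergodic potential on $\R$ is not measurable with respect to its remote past, then the Lyapunov exponent of its Schr\"odinger equation is positive at almost every energy. Hence for some $\omega>0$ the equation $w''+(\omega^2+a^*)w=0$ has Lyapunov exponent $\lambda^*>0$. Fix $0<\beta<\min(2\lambda^*,2)$, and put
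\[
\alpha=(\omega^2+\beta^2/4)^{1/2},\qquad J(a)=\begin{pmatrix}0&\alpha\\-\alpha-a/\alpha&-\beta\end{pmatrix},\qquad\mathbf e=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Let $\Gamma^*(t,s)$ be the fundamental matrix of $z'=J(a^*)z$. The substitution $z=(\alpha u,u')$, $u=e^{-\beta t/2}w$, shows that its top exponent is $\lambda^*-\beta/2>0$. By subadditivity,
\begin{equation}\label{pump}
\E\log\|\Gamma^*(t,0)\|\ge0,\qquad t\ge0 .
\end{equation}

Let $H=L^2(0,\infty)\oplus\ell^2$, and let $(e_j)$ be the standard basis of $\ell^2$. With $b=1-\beta/2$, put $\phi(\zeta)=\sqrt{4b/\pi}\,\zeta/(\zeta^2+b^2)$. Define
\[
A^2=(\zeta^2+\beta^2/4)\oplus\alpha^2I,\qquad B=n^{-2}\langle\cdot,\phi\rangle\phi\oplus I .
\]
Use the noise of Step 1 with $L_1=L_2=L$ and $\theta=\frac12$. Add one mark $0$ of mass $1$, with $g(x,0)=n\phi$, driven by $\tilde N_0$. Then $g$ is bounded and satisfies \eqref{lip}.

Suppose that this equation has an invariant measure for every $n$. Let $X$ be a corresponding stationary solution on $\R$. Put
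\[
q=n^{-1}\langle u,\phi\rangle,\qquad z_j=(\alpha\langle u,e_j\rangle,\langle v,e_j\rangle)^\top,\qquad G_k=\sum_{j\in I_k}z_jz_j^\top,\qquad G=\sum_kG_k .
\]
Let $a=m(y(u))=m(q^2+\alpha^{-2}G_{11})$, where $G_{11}$ is the upper left entry of $G$. Let $\Gamma(t,s)$ be the fundamental matrix of $z'=J(a)z$. It\^o's formula gives
\begin{equation}\label{gram}
dG_k=\big[J(a)G_k+G_kJ(a)^\top+\sigma_k^2\mathbf e\mathbf e^\top\big]dt+d\mathcal N_k .
\end{equation}
Here $\mathcal N_k$ is a matrix-valued local martingale with $\mathcal N_k(0)=0$ and
\[
d\langle\mathcal N_k\rangle\le Cn^{-1}\sigma_k^2(\tr G_k+\sigma_k^2)\,dt .
\]
These martingales are orthogonal for different $k$.

\textbf{\textit{Step 4: The matrices $\Gamma$ do not contract.}}
We claim that
\begin{equation}\label{marginal}
\liminf_{n\to\infty}\E\log\|\Gamma(t,0)\|\ge0,\qquad t\ge0 .
\end{equation}
The damped linear semigroup is exponentially stable, by Theorem \ref{T2}(1). Also
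\[
e^{-\beta t/2}\int_0^\infty\frac{\sin\zeta t}{\zeta}\,\phi(\zeta)^2d\zeta=e^{-\beta t/2}\,te^{-bt}=\chi(t).
\]
Variation of constants, with the initial time sent to $-\infty$, therefore gives
\[
q(t)=q^*(t)-n^{-2}\int_{-\infty}^t\chi(t-s)a(s)q(s)\,ds .
\]
Both $|aq|$ and the norm of the $\ell^2$ component of $aBu$ are at most $\sup_r\sqrt r\,m(r)$. Hence $|q-q^*|\le C/n^2$. Moreover $\E\tr G\le C$, since the $\ell^2$ component solves the damped linear equation with bounded force and bounded noise.

Sum \eqref{gram} over $k$. The source term and the martingale tend to $0$ in probability, locally uniformly in time. The pairs $(G(0),q^*)$ are tight. By Gronwall's inequality, every subsequence has a further subsequence along which $(G,q)$ converges in law, locally uniformly on $[0,\infty)$, to a stationary process $(\bar G,\bar q)$. Here $\bar q$ has the law of $q^*$, and
\[
\bar G(t)=\bar\Gamma(t,0)\bar G(0)\bar\Gamma(t,0)^\top,
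\]
where $\bar\Gamma$ corresponds to $\bar a=m(\bar q^2+\alpha^{-2}\bar G_{11})$. Since $|\log\|\Gamma(t,0)\||\le Ct$, it suffices to prove that $\E\log\|\bar\Gamma(t,0)\|\ge0$.

The event $\Omega_0=\{\bar G(t)=0\}$ does not depend on $t$. If it has positive probability, the conditional law of $\bar q$ given $\Omega_0$ is shift invariant and absolutely continuous with respect to the ergodic law of $q^*$. The two laws therefore coincide, and \eqref{pump} gives $\E[\log\|\bar\Gamma(t,0)\|;\Omega_0]\ge0$. Outside $\Omega_0$,
\[
2\log\|\bar\Gamma(t,0)\|\ge\log\tr\bar G(t)-\log\tr\bar G(0).
\]
The right side is bounded, and by stationarity its integral over $\Omega_0^c$ is zero. This proves \eqref{marginal}.

\textbf{\textit{Step 5: The remote blocks grow.}}
We first note that, uniformly over all coefficients $0\le a\le\sup m$,
\begin{equation}\label{control}
\int_i^{i+1}\Gamma(i,s)\mathbf e\mathbf e^\top\Gamma(i,s)^\top ds\ge cI .
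\end{equation}
Indeed, for a unit vector $p_0$, the function $p(s)=\Gamma(i,s)^\top p_0$ solves
\[
p_1'=(\alpha+a/\alpha)p_2,\qquad p_2'=-\alpha p_1+\beta p_2 .
\]
Thus $|p_2(i)|+|p_2'(i)|\ge c$, and $|p_2''|\le C$ on $[i,i+1]$. Hence $\int_i^{i+1}p_2^2\,ds$ is bounded below, which is \eqref{control}.

Take $\gamma=0$ in Step 1, so that $U_k=\tr G_k+\varepsilon_k^2$, and fix $T\in\N$. A c\`adl\`ag path has relatively compact range on $[0,T]$. So by \eqref{remote} we can choose $k=k(n)$ such that $\sigma_k^2\ge\min(L/2,1)U_k$ on $[0,T]$ with probability at least $1-1/n$. By \eqref{log} and Doob's inequality, with probability tending to $1$,
\begin{equation}\label{harnack}
|\log U_k(t)-\log U_k(s)|\le C|t-s|+1,\qquad s,t\in[0,T],
\end{equation}
where $C$ does not depend on $T$. Stop $\mathcal N_k$ when $U_k$ first exceeds $e^{CT+1}U_k(0)$, and apply Doob's inequality again. This shows that $\sup_{[0,T]}\|\mathcal N_k\|/U_k(0)\to0$ in probability.

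Variation of constants in \eqref{gram}, together with $G_k(0)\ge0$, gives the pathwise bound
\[
U_k(T)\ge\int_0^T\sigma_k^2\,|\Gamma(T,s)\mathbf e|^2ds-C_T\sup_{[0,T]}\|\mathcal N_k\| .
\]
By \eqref{control} and \eqref{harnack}, with probability tending to $1$,
\[
2U_k(T)\ge c_0\sum_{i=0}^{T-1}\|\Gamma(T,i)\|^2U_k(i),
\]
where $c_0>0$ does not depend on $T$ or $n$. On this event the inequality between the arithmetic and geometric means gives
\[
\Xi_n:=\frac1T\sum_{i=0}^{T-1}\Big[\log\frac{U_k(T)}{U_k(i)}-2\log\|\Gamma(T,i)\|\Big]\ge\log\frac{c_0T}2 .
\]
The variables $\Xi_n$ are bounded in $L^2$, so $\liminf_n\E\Xi_n\ge\log(c_0T/2)$. On the other hand, the increments of $\log U_k$ have mean zero, so stationarity and \eqref{marginal} give $\limsup_n\E\Xi_n\le0$. For $T>2/c_0$ this is a contradiction. Hence for some $n$ there is no invariant measure.
\end{proof}

\section{Appendix}

We record the energy identity used above. A more general It\^o formula for mild solutions is given in \cite{ZB}.

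\begin{lem}\label{ito}
Let $\varphi$ be progressively measurable and $h$ predictable, with $\|\varphi\|$ and $|h|_\nu$ bounded. Let $Y=(u,v)$ be the mild solution, with bounded initial value, of
\[
du=v\,dt,\qquad dv=-(A^2u+\beta v+\varphi)\,dt+\int_Zh(t,z)\,\tilde N(dt,dz).
\]
Then $u$ is continuous in $\DD(A)$, and $y(u)$ is locally Lipschitz in time with derivative $2\langle Bu,v\rangle$. For every $\gamma\in\R$,
\[
dV_\gamma(Y)=\Lambda_\gamma(Y,\varphi,h)\,dt+\int_Z\big[\langle2v(t-)+\gamma u(t),h\rangle+\|h\|^2\big]\tilde N(dt,dz),
\]
and the last term defines a martingale.
\end{lem}

\begin{proof}
Let $E_n=1_{[0,n]}(A)$. The operator $A$ is bounded on $E_nH$, so $E_nY$ is a strong solution of the projected equation. For $E_nY$ the identity follows from the product rule. The maximal inequality gives $\E\sup_{t\le T}\|Y(t)\|^2<\infty$. So dominated convergence lets us pass to the limit $n\to\infty$. The part of the stochastic integral that is linear in $h$ converges in $L^2$, and the quadratic part converges in $L^1$.

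In the same way, $u(t)=u(0)+\int_0^tv\,ds$ in $H$. Being also c\`adl\`ag in $\DD(A)$, $u$ is continuous in $\DD(A)$. The assertion about $y$ follows from
\[
y(u(t))-y(u(s))=\Big\langle Bu(t)+Bu(s),\int_s^tv\,dr\Big\rangle .\qedhere
\]
\end{proof}

To apply the lemma up to a stopping time $\tau\le\tau_R$, multiply the coefficients by $1_{[0,\tau]}$. The solution of the resulting linear equation agrees with the given process on $[0,\tau]$, by \cite[Lemma 5.1]{BZ}.

\end{document}
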